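# The Gauss–Bonnet–Chern formula for Hilbert modules with trace class defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimension $d\ge2$, the curvature invariant of a contractive Hilbert module over $\mathbb C[z_1,\dots,z_d]$ is shown to equal the Euler characteristic of its formal completion, and hence to be an integer. The module need not be graded, pure, or of finite rank: the only requirement is that the traces defining the curvature be finite. We also determine exactly how slowly the asymptotic trace formula for the curvature can converge.

**Contents**

Introduction
1. Curvature and the characteristic function
2. Euler characteristic
3. Estimates near the sphere
4. The curvature formula and its remainder
5. A holomorphic martingale
6. Sharpness of the remainder
7. Examples

References

## Introduction

Let $A=\mathbb C[z_1,\dots,z_d]$. A *contractive Hilbert $A$-module* is a Hilbert space $H$ on which the variables act as commuting operators $T_1,\dots,T_d$ with $\sum T_kT_k^*\le \mathbf 1$. Put
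$$\phi(X)=\sum_{k=1}^dT_kXT_k^*,\qquad \Delta=(\mathbf 1-\phi(\mathbf 1))^{1/2}.$$
The *rank* of $H$ is the rank of $\Delta$, and $H$ is *pure* if $\phi^n(\mathbf 1)\to0$ strongly. We say that $H$ has *trace class defect* if $\operatorname{tr}\Delta^2<\infty$. In that case the numbers
$$\kappa_n=\frac{\operatorname{tr}\phi^n(\Delta^2)}{q(n)},\qquad q(n)=\binom{n+d-1}{d-1},$$
decrease (see section 1), and the *curvature invariant* is
$$K(H)=\lim_{n\to\infty}\kappa_n=d!\lim_{n\to\infty}\frac{\operatorname{tr}(\mathbf 1-\phi^{n+1}(\mathbf 1))}{n^d}.\tag{0.1}$$
If $\operatorname{tr}\Delta^2=\infty$, every trace on the right is infinite. So trace class defect is the widest setting in which (0.1) is finite.

The invariant was introduced by Arveson [1] for modules of finite rank. Write $B_d$ for the open unit ball, $\sigma$ for normalized measure on $\partial B_d$, and $T(z)=\sum\bar z_kT_k$. He considered the operators
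$$G(z)=(1-|z|^2)\,\Delta(\mathbf 1-T(z)^*)^{-1}(\mathbf 1-T(z))^{-1}\Delta,\qquad z\in B_d,\tag{0.2}$$
defined $K(H)$ as the integral over the sphere of the boundary values of $\operatorname{tr}G$, and proved (0.1).

The main result of [1], Theorem B there, is an analogue of the Gauss–Bonnet–Chern theorem: *if $H$ is graded, pure and of finite rank, then $K(H)=\chi(H)$.* Here $\chi(H)$ is the alternating sum of the ranks in a finite free resolution of the $A$-module $M_H$ generated algebraically by $\Delta H$.

The grading has since been dealt with thoroughly. For pure modules of finite rank, Greene, Richter and Sundberg [12] proved that $K(H)$ is an integer. Fang [10, Theorem 18] identified it with a Samuel multiplicity, and Gleason, Richter and Sundberg [11] with a Fredholm index. The equality $K(H)=\chi(H)$ can fail without a grading [1]. Fang [9] proved it for quotients by submodules generated by polynomials. Wang, Zhang and Zhu characterized the pure finite rank modules for which it holds [21], and showed that it holds for all of them once $A$ is replaced by the multiplier algebra [22]. For other complete Pick kernels see [5], [22].

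All of these theorems assume purity and finite rank. In one variable purity is essential, since without it the curvature need not be an integer (see [15], [13] for that case, and Example 7.1). Curvature with trace class defect is considered in [13] and [16], but we know of no integrality theorem in that generality. We will show that both assumptions can be dropped as soon as $d\ge2$.

Let $\mathfrak m=(z_1,\dots,z_d)$ and $\hat A=\mathbb C[[z_1,\dots,z_d]]$. The *formal completion* of $H$ is the $\hat A$-module
$$\hat H=\varprojlim H/\mathfrak m^nH .$$
It is finitely generated when $H$ has trace class defect (section 2). It therefore has a finite free resolution
$$0\to\hat A^{\beta_p}\to\dots\to\hat A^{\beta_1}\to\hat H\to0,$$
and we set $\chi(\hat H)=\beta_1-\beta_2+\beta_3-\cdots$. This integer depends only on the algebraic structure of $H$. For the graded modules in Arveson's theorem it is $\chi(H)$ (Remark 2.2).

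**Theorem A.** *Let $d\ge2$ and let $H$ be any contractive Hilbert $A$-module with trace class defect. Then*
$$K(H)=\chi(\hat H)=\min_{z\in B_d}\ \dim\bigcap_{k=1}^d\ker(T_k-z_k)^*.$$
*In particular $K(H)$ is an integer. Moreover $\lim_{r\uparrow1}\operatorname{tr}G(r\zeta)=\chi(\hat H)$ for almost every $\zeta\in\partial B_d$.*

The proof gives a rate of convergence in (0.1). To our knowledge none was known, even for pure modules of rank one.

**Theorem B.** *Under the same hypotheses, the remainders $\varepsilon_n=\kappa_n-\chi(\hat H)$ decrease to zero and satisfy*
$$\sum_{n=1}^\infty\frac{\varepsilon_n}{n}<\infty .\tag{0.3}$$
*Consequently*
$$\operatorname{tr}(\mathbf 1-\phi^{n+1}(\mathbf 1))=\chi(\hat H)\,\frac{n^d}{d!}+o\Big(\frac{n^d}{\log n}\Big).$$

No smaller bound is possible, even for quotients of the Drury–Arveson space $H^2$.

**Theorem C.** *Let $d\ge2$, and let $\delta_1\ge\delta_2\ge\dots\ge0$ satisfy $\sum\delta_n/n<\infty$. There is a pure module $H=H^2/M$ of rank one with $K(H)=0$ such that, for all large $n$,*
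$$\varepsilon_n\ge\delta_n\qquad\text{and}\qquad\operatorname{tr}(\mathbf 1-\phi^{n+1}(\mathbf 1))\ge\delta_n\,n^d/d!.$$

Thus a decreasing nonnegative sequence is eventually dominated by the remainders of some module if and only if $\sum\delta_n/n<\infty$. Theorems A and B are both false for $d=1$ (section 7).

Theorems A and B are proved together in section 4. The dimension enters through the inequality $q(n)\ge n+1$. It makes the non-pure part of $H$ negligible near the sphere, and it gives functions in $H^2$ some boundary smoothness. Theorem C is proved in sections 5 and 6 by constructing a function in $H^2$ with a very large zero set.

## 1. Curvature and the characteristic function

Until the end of section 4, $H$ has trace class defect. We put $E=\overline{\Delta H}$, regard $G(z)$ as an operator on $E$, and write $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Note that $\|T(z)\|\le|z|$.

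The monomials are orthogonal in $L^2(\sigma)$, and $\int|\zeta^\alpha|^2d\sigma=\alpha!/(n!\,q(n))$ for $|\alpha|=n$ [17, 1.4.9]. Hence, for every $d$-tuple defining a contractive module, every vector $\xi$ and $0\le r<1$,
$$\int\|T(\zeta)^n\xi\|^2d\sigma=\frac1{q(n)}\sum_{|\alpha|=n}\frac{n!}{\alpha!}\|T^\alpha\xi\|^2,\tag{1.1}$$
$$\int\|(\mathbf 1-T(r\zeta))^{-1}\xi\|^2d\sigma=\sum_{n=0}^\infty r^{2n}\int\|T(\zeta)^n\xi\|^2d\sigma .\tag{1.2}$$
Take $\xi=\Delta e$ and sum over an orthonormal basis of $E$. This gives $\kappa_n=\int\|T(\zeta)^n\Delta\|_2^2\,d\sigma$, so $\kappa_n$ decreases. It also gives
$$\int\operatorname{tr}G(r\zeta)\,d\sigma=(1-r^2)\sum_{n=0}^\infty\kappa_nr^{2n}.\tag{1.3}$$
The two limits in (0.1) agree because
$$\operatorname{tr}(\mathbf 1-\phi^{n+1}(\mathbf 1))=\sum_{j=0}^nq(j)\kappa_j,\qquad \sum_{j=0}^nq(j)=\binom{n+d}{d}.\tag{1.4}$$

For $z\in B_d$ let
$$N(z)=\bigcap_k\ker(T_k-z_k)^*,\qquad \nu(z)=\dim N(z),\qquad \nu=\min_{z\in B_d}\nu(z).$$
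The function $\Phi$ in the next proposition is a version of the characteristic function (cf. [4], and [1, section 4]). We include its short construction.

**Proposition 1.1.** *There are a Hilbert space $E'$ and a holomorphic function $\Phi:B_d\to\mathcal B(E',E)$ such that*
$$\Phi(z)\Phi(w)^*=\mathbf 1-(1-\langle z,w\rangle)\,\Delta(\mathbf 1-T(z)^*)^{-1}(\mathbf 1-T(w))^{-1}\Delta\tag{1.5}$$
*and $\dim\ker\Phi(z)^*=\nu(z)$. In particular $\|\Phi(z)\|\le1$, $0\le G(z)\le\mathbf 1$, and $\nu\le\nu(z)\le\operatorname{tr}G(z)<\infty$.*

*Proof.* The row $R=(T_1,\dots,T_d,\Delta):H^d\oplus E\to H$ is a coisometry. Let $E'=\ker R$. For $e\in E$ put
$$x=(\mathbf 1-T(z))^{-1}\Delta e,\qquad J(z)e=(\bar z_1x,\dots,\bar z_dx,e),$$
so that $RJ(z)e=x$. Define $\Phi(z)^*=(\mathbf 1-R^*R)J(z)$. Then $\Phi$ is holomorphic, and
$$\Phi(z)\Phi(w)^*=J(z)^*J(w)-(RJ(z))^*RJ(w),$$
which is (1.5).

We have $\Phi(z)^*e=0$ if and only if $J(z)e=R^*x$, that is, if and only if $x\in N(z)$ and $e=\Delta x$. On the other hand, every $x\in N(z)$ satisfies $\Delta^2x=(\mathbf 1-T(z))x$. So $\Delta$ maps $N(z)$ bijectively onto $\ker\Phi(z)^*$. This kernel is the eigenspace of the positive trace class operator $G(z)=\mathbf 1-\Phi(z)\Phi(z)^*$ for the eigenvalue $1$, and the remaining assertions follow. ∎

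Fix once and for all a point $w\in B_d$ with $\nu(w)=\nu$. Let $E_1=E\ominus\ker\Phi(w)^*$, a subspace of codimension $\nu$, and put
$$\Psi(z)=\Phi(z)\Phi(w)^*,\qquad \Psi_1(z)=P_{E_1}\Psi(z)|_{E_1},\qquad D(z)=\det\Psi_1(z).$$
By (1.5), $\mathbf 1-\Psi_1$ is holomorphic in the trace norm, so the Fredholm determinant $D$ is holomorphic (see [20, Chapter 3]). Let $s_j(z)^2\in[0,1]$ be the eigenvalues of $\Psi_1(z)\Psi_1(z)^*$, so that $|D(z)|=\prod_js_j(z)$. Since $\Psi_1(w)$ is injective, $D(w)\neq0$. If $E_1=0$ we take $D=1$.

For integers $l\ge1$, let $n_l(z)$ be the number of indices $j$ with $s_j(z)<2^{-l}$.

**Proposition 1.2.**

1. *$\nu(z)=\nu$ whenever $D(z)\ne0$, hence on a dense subset of $B_d$.*
2. *The spectral projection of $\Psi(z)\Psi(z)^*$ for $[0,4^{-l})$ has rank at most $\nu+n_l(z)$.*
3. $\displaystyle C_D:=\sup_{1/2\le s<1}\int\sum_{l\ge1}n_l(s\zeta)\,d\sigma(\zeta)<\infty.$

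*Proof.* If $D(z)\neq0$, then $E_1\cap\ker\Phi(z)^*\subseteq\ker\Psi_1(z)^*=0$. This gives (1).

Let $V$ be the range of the projection in (2). Every nonzero $y\in V\cap E_1$ satisfies $\|\Psi_1(z)^*y\|\le\|\Psi(z)^*y\|<2^{-l}\|y\|$. By the minimax principle $\dim(V\cap E_1)\le n_l(z)$, and (2) follows.

Finally,
$$\sum_{l\ge1}n_l(z)\le\sum_j\log_2\frac1{s_j(z)}=-\log_2|D(z)|.$$
The function $\log|D|$ is subharmonic and not identically $-\infty$. Its means over the spheres $|z|=s>0$ are therefore finite and increase with $s$. This proves (3). ∎

## 2. Euler characteristic

Eschmeier [8] proved that the Samuel multiplicity of a commuting tuple is the generic dimension of its cokernel near the origin. We give a direct proof of the form of this fact that we need.

**Proposition 2.1.** *$\hat H$ is a finitely generated $\hat A$-module, and $\chi(\hat H)=\nu$.*

*Proof.* Let $L(z)=(T_1-z_1,\dots,T_d-z_d):H^d\to H$. Since $L(0)L(0)^*=\mathbf 1-\Delta^2$ is Fredholm, the range of $L(0)$ is closed and its orthogonal complement $N(0)$ is finite dimensional. Put $Y=\ker L(0)$, and write
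$$L(z)=\begin{pmatrix}a(z)&b(z)\\c(z)&e(z)\end{pmatrix}:Y^\perp\oplus Y\to\operatorname{ran}L(0)\oplus N(0).$$
The entry $a(z)$ is invertible near $0$. Multiplying on both sides by invertible holomorphic triangular matrices reduces $L$ to $a\oplus B$, where
$$B=e-ca^{-1}b:Y\to N(0).$$
Hence $\nu(z)=\dim N(0)-\operatorname{rank}B(z)$ near $0$.

The same reduction applies to Taylor series modulo $\mathfrak m^n$. The cokernel of
$$L:H^d\otimes_{\mathbb C}(A/\mathfrak m^n)\to H\otimes_{\mathbb C}(A/\mathfrak m^n)$$
is $H\otimes_A(A/\mathfrak m^n)=H/\mathfrak m^nH$. Let $\mathcal N\subseteq\hat A\otimes N(0)$ be the submodule generated by the Taylor series of the functions $B(\cdot)y$, $y\in Y$, and let $\mathcal M=(\hat A\otimes N(0))/\mathcal N$. We obtain isomorphisms $H/\mathfrak m^nH\cong\mathcal M/\mathfrak m^n\mathcal M$, compatible as $n$ varies. Finitely generated $\hat A$-modules are complete [7, Chapter 7], so $\hat H\cong\mathcal M$.

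Finite free resolutions exist because $\hat A$ is a regular local ring [7, Chapter 19]. Tensoring a resolution with the field of fractions shows that
$$\chi(\hat H)=\operatorname{rank}\mathcal M=\dim N(0)-\operatorname{rank}\mathcal N.$$
The rank of $\mathcal N$ is the largest size of a minor, formed from columns $B(\cdot)y$, that is not identically zero. This is the maximum of $\operatorname{rank}B(z)$ near $0$. So $\chi(\hat H)$ is the minimum of $\nu(z)$ near $0$, which is $\nu$ by Proposition 1.2(1). ∎

*Remark 2.2.* Let $H$ be graded, pure and of finite rank. Its homogeneous subspaces $H_j$ are finite dimensional and vanish for $j\ll0$, and $M_H$ is dense [1, Proposition 6.4]. Thus $M_H$ is the algebraic sum of the $H_j$. The graded submodule $\mathfrak m^nM_H$ contains $H_j$ for all large $j$. Its closure is $\mathfrak m^nH$, which is closed because it is an operator range of finite codimension. So $H/\mathfrak m^nH\cong M_H/\mathfrak m^nM_H$. Therefore $\hat H$ is the completion of $M_H$, and $\chi(\hat H)=\chi(H)$. For $d\ge2$, then, Theorem A contains Theorem B of [1].

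## 3. Estimates near the sphere

From now on $d\ge2$, so that $q(n)\ge n+1$.

The space $H^2$ has reproducing kernel $u_z=(1-\langle\cdot,z\rangle)^{-1}$. We write $v_z=(1-|z|^2)^{1/2}u_z$ for the normalized kernel, which is a multiplier of $H^2$. Let $S_1,\dots,S_d$ be the coordinate multipliers on $H^2\otimes E$. If $f$ is homogeneous of degree $j$, then [2]
$$\int\|f(\zeta)\|^2d\sigma=\frac{\|f\|^2}{q(j)},\qquad \sum_kS_k^*S_kf=\frac{j+d}{j+1}f=\frac{q(j+1)}{q(j)}f.\tag{3.1}$$

Let $Q$ be the strong limit of $\phi^n(\mathbf 1)$. By [2, Theorem 4.5] (see also [1, section 1]), the formula $U(p\otimes e)=p(T)\Delta e$ defines a contractive module map $U:H^2\otimes E\to H$ with $UU^*=\mathbf 1-Q$. Expanding $u_z$ in a geometric series gives
$$U(u_zf)=(\mathbf 1-T(z))^{-1}Uf,\qquad (U^*\xi)(z)=\Delta(\mathbf 1-T(z)^*)^{-1}\xi,\qquad \|U(v_z\otimes e)\|=\|G(z)^{1/2}e\|.\tag{3.2}$$

All errors will be measured by
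$$\omega(r)=(1-r^2)\sum_{n=0}^\infty\frac{r^{2n}}{n+1}=\frac{1-r^2}{r^2}\log\frac1{1-r^2}\ \ge\ 1-r^2 .$$

The idea of comparing $v_zf$ with $v_z\otimes f(z)$ comes from [12]. We need a quantitative comparison.

**Lemma 3.1.** *For $f\in H^2\otimes E$ and $0<r\le s<1$,*
$$\int\|f(s\zeta)-f(r\zeta)\|^2d\sigma\le\omega(r)\|f\|^2,$$
$$\int\|v_{r\zeta}f-v_{r\zeta}\otimes f(r\zeta)\|^2d\sigma\le d\,\omega(r)\|f\|^2 .$$

*Proof.* Let $f=\sum f_j$ be the homogeneous expansion. We have
$$(s^j-r^j)^2\le1-r^{2j}\le j(1-r^2)\le q(j)\,\omega(r),\tag{3.3}$$
and the first inequality follows from (3.1).

By the reproducing property, $\|v_zf-v_z\otimes f(z)\|^2=\|v_zf\|^2-\|f(z)\|^2$. Applying (1.1) and (1.2) to the tuple $S$, and then (3.1), we find
$$\int\|v_{r\zeta}f\|^2d\sigma=(1-r^2)\sum_{n,j}r^{2n}\frac{q(j+n)}{q(n)q(j)}\|f_j\|^2 .$$
The second integral in the lemma is therefore
$$\sum_j\frac{\|f_j\|^2}{q(j)}\Big[(1-r^2)\sum_nr^{2n}\Big(\frac{q(j+n)}{q(n)}-1\Big)+1-r^{2j}\Big].$$
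Put $\gamma=(d-1)/(n+d-1)\le1$. For $1\le i\le d-1$ we have $j/(n+i)\le\gamma j/i$. Hence
$$\frac{q(j+n)}{q(n)}-1=\prod_{i=1}^{d-1}\Big(1+\frac j{n+i}\Big)-1\le\gamma\prod_{i=1}^{d-1}\Big(1+\frac ji\Big)\le\frac{d-1}{n+1}\,q(j).$$
Together with (3.3), this bounds the bracket by $d\,\omega(r)q(j)$. ∎

The next lemma takes the place of purity. It uses Athavale's theorem [3]: *commuting operators $V_k$ with $\sum V_k^*V_k=\mathbf 1$ are the restrictions, to an invariant subspace, of commuting normal operators $Z_k$ with $\sum Z_k^*Z_k=\mathbf 1$.*

**Lemma 3.2.** *For every $y\in H$,*
$$(1-r^2)\int\|(\mathbf 1-T(r\zeta))^{-1}Qy\|^2d\sigma\le\omega(r)\|y\|^2 .$$

*Proof.* Since $\phi(Q)=Q$, we have $\sum_k\|Q^{1/2}T_k^*\xi\|^2=\|Q^{1/2}\xi\|^2$ for all $\xi$. So the formula $V_kQ^{1/2}=Q^{1/2}T_k^*$ defines commuting operators on $\overline{QH}$ with $\sum V_k^*V_k=\mathbf 1$. Let $Z$ be their normal extension, and let $x=Q^{1/2}y$. Then $T^\alpha Qy=Q^{1/2}V^{*\alpha}x$, and so
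$$\sum_{|\alpha|=n}\frac{n!}{\alpha!}\|T^\alpha Qy\|^2\le\sum_{|\alpha|=n}\frac{n!}{\alpha!}\|Z^{*\alpha}x\|^2=\|x\|^2\le\|y\|^2 .$$
Now apply (1.1), (1.2) and $q(n)\ge n+1$. ∎

**Proposition 3.3.** *There is a constant $c$, depending only on $d$ and $|w|$, such that*
$$\int\|G(r\zeta)^{1/2}\Psi(s\zeta)\|_2^2\,d\sigma\le c\,\omega(r)\operatorname{tr}\Delta^2,\qquad 0<r\le s<1 .$$

*Proof.* Fix $e\in E$ and put
$$y=(\mathbf 1-T(w))^{-1}\Delta e,\qquad g=(1-\langle\cdot,w\rangle)\,U^*y,\qquad f=1\otimes e-g .$$
Then $\|y\|\le\|\Delta e\|/(1-|w|)$ and $\|g\|\le2\|y\|$. By (1.5) and (3.2), $f(z)=\Psi(z)e$. Moreover,
$$Uf=\Delta e-(\mathbf 1-T(w))(\mathbf 1-Q)y=(\mathbf 1-T(w))Qy .$$

Let $z=r\zeta$. Using (3.2), $\|U\|\le1$ and $G(z)\le\mathbf 1$, we get
$$\begin{aligned}\|G(z)^{1/2}f(s\zeta)\|&\le\|U(v_z\otimes f(z))\|+\|f(s\zeta)-f(z)\|\\&\le\|U(v_zf)\|+\|v_zf-v_z\otimes f(z)\|+\|f(s\zeta)-f(z)\|.\end{aligned}$$
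The first term on the right is at most $2(1-r^2)^{1/2}\|(\mathbf 1-T(z))^{-1}Qy\|$. The constant $1\otimes e$ cancels in the other two, so $f$ may be replaced there by $g$. Lemmas 3.1 and 3.2 now give
$$\int\|G(r\zeta)^{1/2}\Psi(s\zeta)e\|^2d\sigma\le(4+2\sqrt d)^2\,\omega(r)\,\frac{\|\Delta e\|^2}{(1-|w|)^2}.$$
Sum over an orthonormal basis of $E$. ∎

## 4. The curvature formula and its remainder

*Proof of Theorems A and B.* By Proposition 2.1 we may replace $\chi(\hat H)$ by $\nu$ throughout. Put
$$\varepsilon(r)=\int(\operatorname{tr}G(r\zeta)-\nu)\,d\sigma=(1-r^2)\sum_{n=0}^\infty\varepsilon_nr^{2n}.$$
The integrand is nonnegative by Proposition 1.1. Define $r_l\in(0,1)$ by $1-r_l^2=8^{-l}$ for $l\ge1$. Then $r_l\ge1/2$ and $\omega(r_l)\le3l\,8^{-l}$.

Let $s\ge r_l$, and let $\Pi$ be the spectral projection of $\Psi(s\zeta)\Psi(s\zeta)^*$ for $[0,4^{-l})$. Then
$$\mathbf 1\le\Pi+4^l\,\Psi(s\zeta)\Psi(s\zeta)^*.$$
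Multiply on both sides by the contraction $G(r_l\zeta)^{1/2}$ and take traces. By Proposition 1.2(2),
$$\operatorname{tr}G(r_l\zeta)\le\nu+n_l(s\zeta)+4^l\|G(r_l\zeta)^{1/2}\Psi(s\zeta)\|_2^2 .$$
Take $s=r_L$, integrate, and sum over $1\le l\le L$. Propositions 1.2(3) and 3.3 give a bound independent of $L$, and so
$$\sum_{l=1}^\infty\varepsilon(r_l)\le C_D+3c\operatorname{tr}\Delta^2\sum_{l=1}^\infty l\,2^{-l}<\infty .\tag{4.1}$$

The decreasing sequence $\varepsilon_n$ has the same limit as its Abel means $\varepsilon(r)$, and by (4.1) that limit is $0$. Thus $K(H)=\nu$ and $\varepsilon_n\ge0$.

Next we prove the pointwise assertion. For an orthonormal basis $e_j$ of $E$,
$$\operatorname{tr}G(z)=\sum_j(1-\|\Phi(z)^*e_j\|^2).$$
So for each $\zeta$, the function $\lambda\mapsto\operatorname{tr}G(\lambda\zeta)$ is continuous, nonnegative and superharmonic in the unit disc. Such a function has radial limits almost everywhere, by Littlewood's theorem [14]. Integration by slices shows that $\lim_{r\uparrow1}\operatorname{tr}G(r\zeta)$ exists for $\sigma$-almost every $\zeta$. By (4.1), the series $\sum_l(\operatorname{tr}G(r_l\zeta)-\nu)$ converges almost everywhere, so the limit is $\nu$. This proves Theorem A.

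Since $\varepsilon_n$ is nonnegative and decreasing,
$$\varepsilon(r_l)\ge\big(1-(1-8^{-l})^{8^l}\big)\,\varepsilon_{8^l}\ge\tfrac12\,\varepsilon_{8^l}.$$
Hence $\sum_l\varepsilon_{8^l}<\infty$, which is (0.3) by Cauchy condensation. It follows that
$$\varepsilon_n\sum_{\sqrt n\le j\le n}\frac1j\le\sum_{j\ge\sqrt n}\frac{\varepsilon_j}j\to0,$$
so $\varepsilon_n=o(1/\log n)$. Substituting this in (1.4) gives the last formula of Theorem B. ∎

**Corollary 1: algebraic invariance.** *Let $d\ge2$, and let $H$ and $H'$ have trace class defect. If they are isomorphic as abstract $A$-modules, then $K(H)=K(H')$. If there is a bounded module map $H\to H'$ with dense range, then $K(H')\le K(H)$.*

*Proof.* An isomorphism of modules induces an isomorphism of completions. The adjoint of a module map with dense range injects each joint eigenspace $N'(z)$ of $H'$ into $N(z)$. ∎

The proof of Lemma 3.2 shows that $H_\infty=\overline{QH}$ is a submodule. Let $H_p=H/H_\infty$, realized on $\ker Q$.

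**Corollary 2: reduction to the pure quotient.** *Let $d\ge2$ and let $H$ have trace class defect. Then $H_p$ is pure and $K(H)=K(H_p)$. If $H$ has finite rank, then*
$$\chi(H)-K(H)=\big(\chi(H_p)-K(H_p)\big)+\operatorname{rank}_A(M_H\cap H_\infty).\tag{4.2}$$

*Proof.* Let $P$ be the projection onto $\ker Q$, a subspace invariant under every $T_k^*$. The module $H_p$ has squared defect $P\Delta^2P$, and it is pure because $P\phi^n(\mathbf 1)P\to PQP=0$. If $x\in N(z)$, then $\langle\phi^n(\mathbf 1)x,x\rangle=|z|^{2n}\|x\|^2\to0$, so $x\in\ker Q$. Thus $H$ and $H_p$ have the same spaces $N(z)$, and Theorem A gives $K(H)=K(H_p)$.

In finite rank, $P\Delta^2P$ has range $P\Delta H$. So $P$ maps $M_H$ onto $M_{H_p}$, with kernel $M_H\cap H_\infty$. The Euler characteristic of a finitely generated $A$-module is its rank, and rank is additive. This gives (4.2). ∎

*Remark.* Both terms on the right of (4.2) are nonnegative, the first by [1, section 5, Corollary 3]. Combined with the criterion of [21] for pure modules, (4.2) decides when $K(H)=\chi(H)$ for an arbitrary module of finite rank in dimension $d\ge2$. If $H$ is graded, then so is $H_p$, and the first term vanishes. In that case $K(H)=\chi(H)$ exactly when $M_H\cap H_\infty$ is a torsion module.

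## 5. A holomorphic martingale

To prove Theorem C we need holomorphic functions of positive real part that are large on sets of the greatest possible measure, and that oscillate rapidly only where they are large. We build them from peak functions centred on nets in the sphere, with random phases. Sums of this kind are familiar from the construction of inner functions in the ball, in work of Aleksandrov, Hakim–Sibony, Løw and Ryll–Wojtaszczyk (see [18], [19]). Here the coefficients will be chosen so that the real part is a positive martingale with a stopping rule.

Put
$$\rho_k=2^{-k^2},\qquad\Omega_k=\{z:|z|\le1+\rho_k\}.$$
Let $X_k\subseteq\partial B_d$ be a maximal set whose distinct points satisfy $|1-\langle\zeta,\zeta'\rangle|\ge\rho_k$. Every $\xi\in\partial B_d$ then satisfies $|1-\langle\xi,\zeta\rangle|<\rho_k$ for some $\zeta\in X_k$. For $\zeta\in X_k$ define, with the principal square root,
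$$b_{k,\zeta}(z)=\langle z,\zeta\rangle\exp\Big(-\sqrt{2+\rho_k^{-1}(1-\langle z,\zeta\rangle)}\Big).$$
This function is holomorphic in a neighbourhood of $\Omega_k$ and vanishes at $0$. We say that $\zeta\in X_k$ is *near* $z$ if $|1-\langle z,\zeta\rangle|\le2^k\rho_k$.

**Lemma 5.1.** *There is $C_0\ge1$, depending only on $d$, such that the following hold for all large $k$ and all $z\in\Omega_k$.*

1. *$\sum_{\zeta\in X_k}|b_{k,\zeta}(z)|\le C_0$. The part of this sum over points not near $z$ is at most $2^{-k}\rho_k^d$.*
2. *If $|1-\langle z,\zeta\rangle|\le\rho_k$, then $|b_{k,\zeta}(z)|\ge1/12$.*
3. *If $h$ is holomorphic with positive real part in the interior of $\Omega_{k-1}$, and $\zeta\in X_k$ is near $z$, then $|h(z)-h(\zeta)|\le\frac12\operatorname{Re}h(\zeta)$.*

*Proof.* Put $t=|1-\langle z,\zeta\rangle|/\rho_k$. The number under the square root has real part at least $1$ and modulus at least $\max(1,t-2)\ge t/3$. Hence $|b_{k,\zeta}(z)|\le2e^{-\sqrt{t/6}}$. If $t\le1$, that modulus is at most $3$, so $|b_{k,\zeta}(z)|\ge\frac12e^{-\sqrt3}\ge1/12$. This is (2).

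On the sphere, $|1-\langle\xi,\zeta\rangle|^{1/2}$ is a metric, and the set $\{\xi:|1-\langle\xi,\zeta\rangle|<\delta\}$ has measure comparable to $\delta^d$ for $0<\delta\le2$ [17, 5.1.2, 5.1.4]. Also, if $z=|z|\xi\in\Omega_k$ with $\xi\in\partial B_d$, then
$$|1-\langle\xi,\zeta\rangle|\le2|1-\langle z,\zeta\rangle|+\rho_k.$$
Comparing volumes, we see that for $\tau\ge1$ at most $C\tau^d$ points of $X_k$ have $t\le\tau$. So the full sum in (1) is bounded, and its part with $t>2^k$ is at most $C'\exp(-2^{k/2}/3)$. For large $k$ this is less than $2^{-k}\rho_k^d$.

For (3), put $R=1+\rho_{k-1}$ and $x=2^k\rho_k/(R^2-1)\le2^{-k}$. The pseudohyperbolic distance $\varrho$ between $z$ and $\zeta$ in the ball of radius $R$ satisfies
$$1-\varrho^2=\frac{(R^2-|z|^2)(R^2-1)}{|R^2-\langle z,\zeta\rangle|^2}\ge\frac{1-3x}{(1+x)^2}\ge1-5x.$$
Thus $\varrho\le1/5$ when $k\ge7$. The Schwarz lemma [17, 8.1.4] gives
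$$|h(z)-h(\zeta)|\le\varrho\,|h(z)+\overline{h(\zeta)}|\le\tfrac15\big(|h(z)-h(\zeta)|+2\operatorname{Re}h(\zeta)\big),$$
and (3) follows. ∎

**Proposition 5.2.** *There are an integer $k_0$, a number $a\ge1$, and functions $h_k$ for $k\ge k_0$, with the following properties. Each $h_k$ is holomorphic in a neighbourhood of $\Omega_k$, with $h_k(0)=a$ and $\operatorname{Re}h_k\ge1$ on $\Omega_k$. Moreover:*

1. *For $k>k_0$ and $z\in\Omega_k$, either $|h_k(z)-h_{k-1}(z)|\le\rho_k^d$, or both $\operatorname{Re}h_{k-1}(z)$ and $\operatorname{Re}h_k(z)$ are at least $k^5/4$.*
2. *$\sigma\{\xi\in\partial B_d:|h_k(\xi)|\ge t\}\ge1/t$ whenever $a\le t\le k^5$.*

*Proof.* Take $k_0$ large, and put $a=2^{k_0}$ and $h_{k_0}=a$. Let $\theta_{k,\zeta}$ be independent random variables, uniformly distributed on the unit circle. Write $y_k=\operatorname{Re}h_k$, and call $\zeta\in X_k$ *active* if $y_{k-1}(\zeta)\ge k^5$. Define
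$$h_k=h_{k-1}+\frac1{8C_0}\sum_{\zeta\in X_k\text{ active}}\theta_{k,\zeta}\,y_{k-1}(\zeta)\,b_{k,\zeta}.\tag{5.1}$$
Clearly $h_k(0)=a$.

*Bounds valid for every choice of phases.* We show by induction that on $\Omega_k$
$$1\le2-\sum_{k_0<j\le k}\rho_j^d\le y_k\le2^k.\tag{5.2}$$
Assume this for $k-1$ and let $z\in\Omega_k$. By Lemma 5.1(1), the points not near $z$ contribute at most $\rho_k^d\le y_{k-1}(z)/4$ to the increment in (5.1). The points near $z$ satisfy $y_{k-1}(\zeta)\le2y_{k-1}(z)$ by Lemma 5.1(3), so they contribute at most $y_{k-1}(z)/4$. Hence
$$|h_k-h_{k-1}|\le y_{k-1}/2\quad\text{on }\Omega_k.\tag{5.3}$$
If no active point is near $z$, the increment is at most $\rho_k^d$. Otherwise $y_{k-1}(z)\ge k^5/2$, and then $y_k(z)\ge k^5/4\ge2$. This proves (5.2) and (1).

*Choice of phases.* For each $\xi\in\partial B_d$, the sequence $y_k(\xi)$ is a martingale with respect to the successive levels of phases. Let
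$$L_k=\{\xi\in\partial B_d:\ y_j(\xi)\ge2(j+1)^5\text{ for }k_0\le j\le k\}.$$
Since $k_0$ is large, $L_{k_0}=\partial B_d$.

Suppose $\xi\in L_{k-1}$, and choose $\zeta\in X_k$ with $|1-\langle\xi,\zeta\rangle|<\rho_k$. Then $y_{k-1}(\zeta)\ge\frac23y_{k-1}(\xi)\ge k^5$, so $\zeta$ is active. Write $y_k(\xi)=y_{k-1}(\xi)(1+x)$, so that $|x|\le1/2$ by (5.3). Given the earlier phases, $x$ has mean zero. By independence and Lemma 5.1(2), its conditional second moment is at least $c_0=\frac12(144C_0)^{-2}$. Since
$$\sqrt{1+x}\le1+\frac x2-\frac{x^2}{16}\qquad(|x|\le\tfrac12),$$
the conditional mean of $\sqrt{y_k(\xi)}$ is at most $\beta\sqrt{y_{k-1}(\xi)}$, where $\beta=1-c_0/16<1$. Integrating over $L_{k-1}$ and iterating, we obtain
$$\mathbb E\,\sigma(L_k)\le\mathbb E\int_{L_k}\sqrt{y_k}\,d\sigma\le\beta^{k-k_0}\sqrt a .$$

Now consider
$$Y_k=\int_{\partial B_d\setminus L_k}y_k\,d\sigma=\int_{\partial B_d\setminus L_{k-1}}y_k\,d\sigma+\int_{L_{k-1}\setminus L_k}y_k\,d\sigma.$$
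The first term has conditional mean $Y_{k-1}$. The second lies between $0$ and $2(k+1)^5\sigma(L_{k-1})$. So $Y_k$ is a nonnegative submartingale with $Y_{k_0}=0$, and
$$\sup_k\mathbb EY_k\le2\sqrt a\sum_{k>k_0}(k+1)^5\beta^{k-1-k_0}\le C\,k_0^5\,2^{k_0/2}.$$
Here $C$ depends only on $d$, so the right side is at most $a/8$ for large $k_0$. By Doob's maximal inequality, $\sup_kY_k\le a/4$ with probability at least $1/2$. Fix such a choice of phases. Then
$$\int_{\{|h_k|<k^5\}}y_k\,d\sigma\le a/4\qquad\text{for all }k\ge k_0.\tag{5.4}$$

*Proof of (2).* Write $h=h_k$. For $t>0$ and $\operatorname{Re}\lambda\ge0$ put
$$\psi_t(\lambda)=\operatorname{Re}\frac\lambda{\lambda+t}=\frac{|\lambda|^2+t\operatorname{Re}\lambda}{|\lambda+t|^2}.$$
Then
$$0\le\psi_t(\lambda)\le\min\Big(1,\ \frac{|\lambda|^2}{t^2}+\frac{\operatorname{Re}\lambda}t\Big),$$
and $\psi_t(\lambda)\ge1/4$ if $|\lambda|\ge t$. The mean value property gives $\int\psi_t(h)\,d\sigma=a/(a+t)$. It follows that $\sigma\{|h|\ge t\}\le4a/t$ for every $t>0$, and hence that $\int_{\{|h|<t\}}|h|^2d\sigma\le8at$.

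Let $a\le t\le k^5$ and $t'=64t$. Splitting $\int\psi_{t'}(h)\,d\sigma$ at $|h|=t$ and using (5.4), we get
$$\frac a{2t'}\le\frac a{a+t'}\le\sigma\{|h|\ge t\}+\frac{8at}{t'^2}+\frac a{4t'}=\sigma\{|h|\ge t\}+\frac{3a}{8t'}.$$
Thus $\sigma\{|h|\ge t\}\ge a/(512t)\ge1/t$, since we may take $k_0\ge9$. ∎

## 6. Sharpness of the remainder

The plan is to compose $h_k$ with a rapidly decaying function and to insert zeros wherever the result is very small. The summability of $\delta_n/n$ plays the role that Carleson's condition [6] plays for boundary zero sets of smooth functions in the disc.

*Proof of Theorem C.* For $l\ge1$ put
$$n(l)=\lceil2^{l/(8d)}\rceil,\qquad \eta_l=12\,\delta_{n(l)}+l^{-2}.$$
The sequence $\eta_l$ decreases, and $\eta=\sum\eta_l<\infty$ by Cauchy condensation. So the product
$$F(\lambda)=\prod_{l=1}^\infty(1+\eta_l\lambda)^{-1}$$
is holomorphic and zero-free for $\operatorname{Re}\lambda>0$, with $|F|\le1$ and $|F'|\le\eta$. If $|\lambda|\ge1/\eta_l$, each of the first $l$ factors has modulus at most $2^{-1/2}$. Setting $t_k=1/\eta_{2dk^2}$, we therefore have
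$$|F(\lambda)|\le\rho_k^d\qquad\text{when }\operatorname{Re}\lambda>0,\ |\lambda|\ge t_k.\tag{6.1}$$
Since $t_k\to\infty$ and $t_k\le4d^2k^4$, there is $k_1>k_0$ such that $a\le t_k\le(k-1)^5/4$ for all $k\ge k_1$.

*The zero set.* For $k>k_1$ let
$$W_k=\{\zeta\in X_k:|h_{k-1}(\zeta)|\ge2t_k\},\qquad \Lambda=\bigcup_{k>k_1}(1-\rho_k)W_k\subseteq B_d.$$
We claim that some $g\in H^2$ vanishes on $\Lambda$ and has $g(0)\ne0$. Put
$$\pi_k(z)=\prod_{\zeta\in W_k}\Big(1-\frac{b_{k,\zeta}(z)}{b_{k,\zeta}((1-\rho_k)\zeta)}\Big),\qquad g_k=F(h_k)\prod_{k_1<j\le k}\pi_j\quad(k\ge k_1).$$
Then $\pi_k(0)=1$, and $\pi_k$ vanishes on $(1-\rho_k)W_k$. With $C_1=e^{12C_0}$, Lemma 5.1 gives, on $\Omega_k$,
$$|\pi_k|\le C_1,\qquad|\pi_k-1|\le12C_1\sum_{\zeta\in W_k}|b_{k,\zeta}|.$$

Let $z\in\Omega_k$. By Proposition 5.2(1), (6.1) and the bound on $F'$,
$$|F(h_k(z))-F(h_{k-1}(z))|\le(\eta+2)\rho_k^d.$$
If a point of $W_k$ is near $z$, then $|h_{k-1}(z)|\ge t_k$ by Lemma 5.1(3), and so $|F(h_{k-1}(z))|\le\rho_k^d$. If none is, then $|\pi_k(z)-1|\le12C_1\rho_k^d$ by Lemma 5.1(1). In both cases
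$$|F(h_{k-1}(z))(\pi_k(z)-1)|\le12C_1\rho_k^d.$$
Since
$$g_k-g_{k-1}=\big[(F(h_k)-F(h_{k-1}))\pi_k+F(h_{k-1})(\pi_k-1)\big]\prod_{k_1<j<k}\pi_j,$$
we conclude that $|g_k-g_{k-1}|\le(\eta+14)C_1^k\rho_k^d$ on $\Omega_k$.

If $f=\sum f_n$ is holomorphic in a neighbourhood of $\Omega_k$, then (3.1) and Parseval's formula on the sphere of radius $1+\rho_k$ give
$$\|f\|_{H^2}^2=\sum_nq(n)\int|f_n|^2d\sigma\le\sup_n\frac{q(n)}{(1+\rho_k)^{2n}}\cdot\sup_{\Omega_k}|f|^2\le C\rho_k^{1-d}\sup_{\Omega_k}|f|^2 .$$
So each $g_k$ belongs to $H^2$, and $\|g_k-g_{k-1}\|_{H^2}\le C'C_1^k\rho_k^{(d+1)/2}$, which is summable. The limit $g$ vanishes on $\Lambda$, and $g(0)=F(a)\neq0$. This proves the claim.

*The module.* Let $M=\{f\in H^2:f|_\Lambda=0\}$ and $H=H^2/M$. Realize $H$ on $M^\perp$, and let $P$ be the projection onto $M^\perp$. The module $H$ is pure, and $\Delta^2=\langle\cdot,P1\rangle P1$. Hence $\kappa_n\le\kappa_0\le1$ and
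$$\operatorname{tr}G(z)=(1-|z|^2)\|(\mathbf 1-T(z))^{-1}P1\|^2=\|Pv_z\|^2 .$$
The space $N(0)$ consists of the constants in $M^\perp$, and it is zero because $g(0)\ne0$. By Theorem A, $K(H)=\chi(\hat H)=0$, so $\varepsilon_n=\kappa_n$.

Fix $k>k_1$ and put $r=1-\rho_k$. By Proposition 5.2(2), the set of $\xi\in\partial B_d$ with $|h_{k-1}(\xi)|\ge3t_k$ has measure at least $1/(3t_k)$. For such $\xi$, choose $\zeta\in X_k$ with $|1-\langle\xi,\zeta\rangle|<\rho_k$. Lemma 5.1(3) shows that $\zeta\in W_k$. In particular $\Lambda\ne\emptyset$, so $P1\ne0$ and $H$ has rank one. The unit vector $v_{r\zeta}$ lies in $M^\perp$, and therefore
$$\|Pv_{r\xi}\|\ge|\langle v_{r\xi},v_{r\zeta}\rangle|=\frac{1-r^2}{|1-r^2\langle\xi,\zeta\rangle|}\ge\frac{1-r^2}{1-r^2+\rho_k}\ge\frac12 .$$
By (1.3),
$$(1-r^2)\sum_j\kappa_jr^{2j}\ge\frac1{12t_k}=\delta_{n(2dk^2)}+\frac1{48d^2k^4}.\tag{6.2}$$
For every $n$, the left side of (6.2) is at most $\kappa_n+1-r^{2n}\le\kappa_n+2n\rho_k$.

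Given a large $n$, choose $k$ with $2^{(k-1)^2/2}<n\le2^{k^2/2}$. Then
$$2n\rho_k\le2^{1-k^2/2}\le\frac1{48d^2k^4},\qquad n(2dk^2)=\lceil2^{k^2/4}\rceil\le n.$$
So (6.2) gives $\kappa_n\ge\delta_n$. Finally, (1.4) and monotonicity give
$$\operatorname{tr}(\mathbf 1-\phi^{n+1}(\mathbf 1))\ge\binom{n+d}d\kappa_n\ge\delta_n\,\frac{n^d}{d!}.\qquad∎$$

## 7. Examples

The first example shows that Theorem A needs $d\ge2$, and that $\hat H$ cannot be replaced by $M_H$ even when $H$ is graded.

**Example 7.1.** Let $d\ge1$. By (3.1), passage to boundary values defines a contractive module map $b:H^2\to L^2(\sigma)$. Put
$$H=\big(H^2\oplus L^2(\sigma)\big)\big/\{(f,bf):f\in H^2\}.$$
This module is graded by the circle action $z\mapsto\lambda z$. It has rank one, with $\Delta^2=\langle\cdot,\xi\rangle\xi$, where $\xi$ is the class of $(1,0)$.

If $p$ is a homogeneous polynomial of degree $n$ and norm one in $H^2$, then
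$$\|p\cdot\xi\|^2=\inf_{f\in H^2}\big(\|p-f\|^2+\|bf\|^2\big)=\frac1{1+q(n)}.$$
Summing over the $q(n)$ unit vectors $(n!/\alpha!)^{1/2}z^\alpha$, $|\alpha|=n$, gives
$$\kappa_n=\frac1{1+q(n)}.$$

No nonzero polynomial annihilates $\xi$, so $M_H\cong A$ and $\chi(H)=1$. On the other hand, $H$ is the image of $L^2(\sigma)$, and $\mathfrak mL^2(\sigma)=L^2(\sigma)$ because $\sum\zeta_k\bar\zeta_k=1$ on the sphere. Hence $\hat H=0$.

For $d\ge2$ we get $K(H)=0=\chi(\hat H)$, while $\chi(H)=1$. For $d=1$ we get $K(H)=1/2$.

**Example 7.2.** In one variable, (0.3) can fail even when $H$ is pure and $K(H)=\chi(\hat H)$. Let $T$ be the diagonal operator with eigenvalues $\lambda_j$, $j\ge3$, where $1-|\lambda_j|^2=1/(j\log^2j)$. Then $T$ is pure and invertible, and it has trace class defect. Here $\hat H=0$ and
$$\kappa_n=\sum_j(1-|\lambda_j|^2)|\lambda_j|^{2n}\to0,$$
but
$$\sum_{n\ge1}\frac{\kappa_n}n=\sum_j(1-|\lambda_j|^2)\log\frac1{1-|\lambda_j|^2}=\infty .$$
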